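\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{Chow Groups of Quotients by Descent of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Edidin and Graham
which compares equivariant Chow groups with the Chow groups of a
quotient \cite[Theorem 3]{EG}. Let a linear algebraic group $G$ of
dimension $g$ act locally properly on an algebraic space $X$, with
quotient $Y$. The theorem says that
$A^G_{i+g}(X)\otimes\Q\simeq A_i(Y)\otimes\Q$ in any characteristic,
and that in the quasi-projective case the same holds for higher Chow
groups.

Earlier work on such quotients (\cite{Gi1}, \cite{Vi}) required reduced
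stabilizers. The proof in \cite{EG} weights each invariant subvariety
by the order of a stabilizer divided by an inseparable degree. It
proves a degree formula for these weights, and uses the formula and a
finite cover of $X$ to identify the cycle complex of $Y$ with a complex
of invariant cycles. Two separate arguments then compare that complex
with the equivariant one. For Chow groups the tool is Kimura's exact
sequence \cite[Theorem 1.8]{Ki}. For higher Chow groups it is
Noetherian induction, with localization sequences, generic flatness
and a transfer. For Chow groups alone, the shortest route known to us
combines Kimura's sequence with the later theorem on finite covers of
stacks \cite[Theorem 2.7]{EHKV}; compare \cite[Remark 2.8]{EHKV} and
\cite[Appendix B]{BS}.

Of these steps we keep only the finite cover $P\to X$. Let $P_\bullet$
be its \v Cech nerve. We observe that the cycles on $P_\bullet/G$
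resolve the cycles on $Y$, {\em before any equivalence relation is
imposed}. Once each subvariety is divided by its degree over its image,
this is just the statement that a simplex modulo a finite group is
rationally acyclic. For the same reason, the cycles on the mixed spaces
$(P_\bullet)_G$ resolve the cycles on the mixed space $X_G$. Homotopy
invariance compares the two resolutions term by term, and both parts of
the theorem follow together. No weight is computed, and inseparability
needs no attention. The cover itself comes from one normalization, with
no use of stacks or Galois closures.

The proof quotes no covering theorem, no descent theorem for Chow
groups, and no result of \cite{EG}. Beyond the functoriality of cycles,
it uses only the homotopy property which is already needed to define
the equivariant groups. It also removes the quasi-projectivity
hypotheses for higher Chow groups. As an application we deduce the
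companion theorem on operational Chow rings \cite[Theorem 4]{EG}.

Both of our ingredients have antecedents. Finite covers of this kind
are due to Seshadri \cite[Theorem 6.1]{Se}, with later versions in
\cite[Proposition 2.6]{Vi}, \cite[Proposition 10]{EG} and \cite{EHKV}.
The ideas of taking quasi-finite slices and normalizing in a large
field come from this line of work; our construction shortens it.
Lemma \ref{descent} is a cycle-level form of Kimura's sequence for
finite maps, continued to the left, so for ordinary Chow groups our
argument follows the route mentioned above, with both inputs proved
directly. Splitting a \v Cech complex of cycles according to supports
is familiar from Voevodsky's theory of transfers
\cite[Proposition 6.12]{MVW}. Descent along hypercovers was developed
by Gillet \cite{Gi2}, by Gillet and Soul\'e \cite{GS}, who apply it to
Deligne--Mumford stacks, and by Geisser \cite{Ge}. Those theorems are
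proved by d\'evissage. They do not apply directly to
$P_\bullet/G\to Y$, which is in general not a hypercover.

\section{Definitions and basic properties}

\subsection{Conventions and notation}

A {\em space} is a quasi-separated algebraic space of finite type over
a field $k$, and a {\em variety} is an integral space. The group $G$ is
a linear algebraic group of dimension $g$, not necessarily connected.
All cycles and Chow groups have rational coefficients, and operational
classes act on rational Chow groups.

\paragraph{Group actions}
An action of $G$ on $X$ is {\em locally proper} if $X$ is covered by
invariant open sets $X^0$ for which $G\times X^0\to X^0\times X^0$ is
proper. A {\em quotient} is an invariant map $\pi:X\to Y$ such that each
geometric fiber is a single orbit, and such that $\pi$ is submersive
and remains so after base change. This is the topological quotient of
\cite[Definition 2.7]{Ko}, which is the notion used in \cite{EG} (see
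the remark in Section \ref{technical}). For a quotient, the map
$$j:G\times X\to X\times_YX,\qquad (h,x)\mapsto(hx,x)$$
is surjective.

We use three elementary facts, proved in Lemma \ref{facts}. A quotient
is universally open. If the action is locally proper, then $j$ is
finite. If $j$ is finite, then stabilizers are finite and the fibers of
$\pi$ have pure dimension $g$.

\subsection{Higher Chow groups}

Let $T$ be a space. A closed subvariety $F\subset T\times\Delta^m$ of
dimension $i+m$ is {\em admissible} if
$\dim F\cap(T\times\Delta')\le i+\dim\Delta'$ for every face $\Delta'$.
These subvarieties form a basis of the term $Z_i(T,m)$ of Bloch's
complex $Z_i(T,\cdot)$. The homology of the complex is $A_i(T,m)$, and
$A_i(T,0)$ is the Chow group $A_i(T)$. Finite pushforward and flat
pullback are maps of complexes, and they commute in Cartesian squares
(\cite{Bl1}, \cite[Proposition 1.7]{Fu}). These are identities of
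cycles which can be checked \'etale locally, so they hold for spaces.

We need the homotopy property for {\em schemes} only, in the following
form.

\begin{quote}
{\bf (H)} Let $B$ be a scheme of finite type over $k$. Let $E$ be an
open subset of a vector bundle of rank $l$ over $B$, with complement of
dimension less than $i+l$. Then the pullback
$A_i(B,m)\to A_{i+l}(E,m)$ is an isomorphism for $m=0$. If $B$ is
separated, it is an isomorphism for all $m$.
\end{quote}

For $m=0$ this is \cite[Proposition 1.8 and Theorem 3.3(a)]{Fu}. For
$m>0$ it is homotopy invariance together with localization, since the
complex $Z_{i+l}$ of the complement is zero. These two results are due
to Bloch (\cite[Theorem 2.1]{Bl1}, \cite{Bl2}) for quasi-projective
schemes, and Levine \cite[Theorem 1.7]{Le} removed that restriction.

\subsection{Equivariant Chow groups}

Fix an integer $i$. Let $V$ be a representation of $G$ of dimension
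$l$, with a nonempty open set $U$ on which $G$ acts freely, such that
$V-U$ has codimension greater than $\dim X-g-i$. For a $G$-space $Z$,
write $Z_G=(Z\times U)/G$. By definition \cite[Section 2]{EG},
$$A^G_{i+g}(X,m)=A_{i+l}(X_G,m),\qquad A^G_{i+g}(X)=A^G_{i+g}(X,0).$$
We prove Theorem \ref{main} for every such choice of $U$.

\section{Intersection theory on quotients}

\subsection{Chow groups of quotients}

Throughout this section $\pi:X\to Y$ is a quotient by a locally proper
action or, more generally, any quotient for which $j$ is finite. The
latter hypothesis is preserved by base change on $Y$.

\begin{thm}\label{main}
There is a canonical map of complexes
$\hat\pi:Z_i(Y,\cdot)\to Z_{i+l}(X_G,\cdot)$ with the following
properties.

(a) It induces an isomorphism $A_i(Y)\simeq A^G_{i+g}(X)$.

(b) If $Y$ is separated, for instance quasi-projective, it induces an
isomorphism $A_i(Y,m)\simeq A^G_{i+g}(X,m)$ for every $m$.
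\end{thm}

\begin{thm}\label{operational}
The pullback of operational Chow rings $\pi^*:A^*(Y)\to A^*_G(X)$ is an
isomorphism. If $X$ is smooth and separated, then
$\cap[Y]:A^*(Y)\to A_*(Y)$ is an isomorphism, so that $A_*(Y)$ has a
ring structure depending only on $Y$.
\end{thm}

{\bf Remarks.} (1) In \cite{EG}, part (b) requires $X$ and $Y$ to be
quasi-projective and the action to be linearized. Here neither $X$ nor
$Y$ has to be a scheme.

(2) If the action merely has finite stabilizer and $Y$ is the
Keel--Mori quotient, then $[X/G]\to Y$ is separated
\cite[Theorem 6.12]{Ry}. Thus $j$ is finite and the theorems apply, as
Edidin and Graham expected.

\subsection{Preliminaries}

\begin{defn}
A {\em cover} of $X$ is a finite surjective equivariant map $P\to X$,
where $P$ is a principal $G$-bundle over a space $W$ and the induced
map $W\to Y$ is finite.
\end{defn}

\begin{prop}\label{cover}
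There is a cover for which $W$ is a scheme. We may take $W$ to be a
disjoint union of integral schemes, one mapping onto each irreducible
component of $Y$.
\end{prop}

Proof. Working with one reduced component at a time, we may assume that
$Y$ is integral. Let $K$ be its function field.

{\em Slices.} Let $y$ be any point of $Y$. Choose an affine scheme $X'$
\'etale over $X$ and a closed point $x$ of the fiber $X'_y$. This fiber
has dimension $g$ at $x$. Lift a system of parameters at $x$ to $g$
functions near $x$ on $X'$, and let $S$ be their zero scheme. Then
$S\to Y$ is quasi-finite at $x$, and after shrinking $X'$ it is
quasi-finite everywhere. Its image is constructible and contains $y$,
so finitely many such images cover $Y$. Taking disjoint unions, we get
an affine scheme $X'$ \'etale over $X$ and a subscheme $S\subset X'$,
cut out by $g$ equations, which is quasi-finite and surjective over
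$Y$.

{\em Local sections.} The generic fiber $S_K$ has finitely many
$\overline K$-points, and their images in $X(\overline K)$ lie in one
orbit. Choose a finite extension $L$ of $K$ such that these points are
all defined over $L$ and their images lie in one $G(L)$-orbit. Let $W$
be the normalization of $Y$ in $L$; it is finite over $Y$. Let
$S_\alpha$ be the reduced irreducible components of the affine scheme
$S\times_YW$.

The map $X'\times_YW\to W$ is open, with fibers of pure dimension $g$.
Hence each component of its source dominates $W$ and has dimension
$\dim W+g$. By Krull's theorem, $\dim S_\alpha\ge\dim W$, so the
quasi-finite map $S_\alpha\to W$ is dominant. It is birational, because
every point of $S_L$ has residue field $L$. It is separated, because
$S_\alpha$ is affine. Since $W$ is normal, Zariski's Main Theorem
(applied \'etale locally on $W$) shows that it is an open immersion.
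Thus the $S_\alpha$ form an open covering of $W$. In particular $W$ is
a scheme, and we have $Y$-morphisms $s_\alpha:S_\alpha\to X$.

{\em Gluing.} At the generic point of $W$, write
$s_\alpha=h_\alpha x_0$ with $x_0\in X(L)$ and $h_\alpha\in G(L)$. Over
$S_\alpha\cap S_\beta$, the solutions $h\in G$ of $s_\alpha=hs_\beta$
form a finite scheme, the pullback of $j$ along $(s_\alpha,s_\beta)$.
By normality, its generic section $h_\alpha h_\beta^{-1}$ extends to a
section $h_{\alpha\beta}:S_\alpha\cap S_\beta\to G$. The identity
$h_{\alpha\beta}h_{\beta\gamma}=h_{\alpha\gamma}$ holds generically,
hence everywhere. Glue the $G\times S_\alpha$ into a principal bundle
$P\to W$ by identifying $(h,w)_\alpha$ with
$(hh_{\alpha\beta}(w),w)_\beta$. The maps
$(h,w)\mapsto(hs_\alpha(w),w)$ then glue to an equivariant map
$P\to X\times_YW$. Over each $S_\alpha$ this map is a base change of
$j$, so it is finite and surjective. The same is therefore true of
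$P\to X$. \done

The next lemma says that exactness of a complex of cycles can be tested
on finite sets. Differentials are alternating sums of face maps, and
$\Q[\Phi]$ is the vector space with basis $\Phi$.

\begin{lemma}\label{descent}
Let $T_\bullet$ be a simplicial space over $T$, with every $T_n\to T$
finite. For a geometric point $t$ of $T$, let $T_n(t)$ be the set of
its lifts to $T_n$. Suppose that
$$\cdots\to\Q[T_1(t)]\to\Q[T_0(t)]\to\Q\to0$$
is exact for every $t$. Then for all $i$ and $m$ the sequence
$$\cdots\to Z_i(T_1,m)\to Z_i(T_0,m)\to Z_i(T,m)\to0$$
is exact.
\end{lemma}

Proof. Put $T_{-1}=T$. Let $F'\subset T_n\times\Delta^m$ be a closed
subvariety, with image $F\subset T\times\Delta^m$. The map $F'\to F$ is
finite and surjective, and remains so over each face. Hence $F'$ is
admissible if and only if $F$ is. Our sequence is therefore a direct
sum of complexes $C^F$, one for each admissible $F$, where $C^F_n$ is
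spanned by all the $F'$ with image $F$. As a basis of $C_n^F$ take the
cycles
$$\langle F'\rangle=\frac{[F']}{[k(F'):k(F)]}.$$
Degrees of field extensions are multiplicative, so each face map $d$
satisfies $d_*\langle F'\rangle=\langle d(F')\rangle$.

Let $\Omega$ be an algebraic closure of $k(F)$, let
$t:\Spec\Omega\to T$ be the resulting point, and let
$\Gamma=\operatorname{Aut}(\Omega/k(F))$. The $F'$ are the points of
the finite $k(F)$-scheme $T_n\times_T\Spec k(F)$, that is, the
$\Gamma$-orbits in $T_n(t)$. So $C^F$ is the complex of
$\Gamma$-coinvariants of the exact complex in the hypothesis. On any
three consecutive terms $\Gamma$ acts through a finite group, and
taking coinvariants of a finite group is exact over $\Q$. \done

\subsection{Proof of Theorems 1 and 2}

\paragraph{Proof of Theorem \ref{main}}
Let $P\to X$ be a cover, and let $P_n=P\times_X\cdots\times_XP$ with
$n+1$ factors. The first projection $P_n\to P$ is finite and
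equivariant, so it descends along $P\to W$. Thus $P_n$ is a principal
bundle over a space $W_n$ which is finite over $W$. Put $E_n=(P_n)_G$;
this space is finite over $X_G$. We obtain simplicial spaces
$W_\bullet$ over $Y$ and $E_\bullet$ over $X_G$, and flat maps
$r:E_n\to W_n$ of relative dimension $l$. The maps $r$ form Cartesian
squares with the face maps, as is true for any map of principal
bundles. Hence there is a commutative diagram of complexes
$$
\begin{array}{ccccccl}
\cdots\to & Z_i(W_1,\cdot) & \to & Z_i(W_0,\cdot) &
\stackrel{q_*}\to & Z_i(Y,\cdot) & \to0\\[3pt]
& \downarrow r^* & & \downarrow r^* \\[3pt]
\cdots\to & Z_{i+l}(E_1,\cdot) & \to & Z_{i+l}(E_0,\cdot) &
\stackrel{p_*}\to & Z_{i+l}(X_G,\cdot) & \to0,
\end{array}
$$
where $q:W\to Y$ and $p:P_G\to X_G$ are the natural maps.

Both rows are exact. Indeed, let $\Omega$ be an algebraically closed
field and let $x\in X(\Omega)$. Let $\Phi$ be the nonempty finite set
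of lifts of $x$ to $P$, and let $H\subset G(\Omega)$ be the stabilizer
of $x$, a finite group. For $u\in U(\Omega)$, the lifts to $E_n$ of the
point $[x,u]$ of $X_G$ form the set $\Phi^{n+1}$. Since the fiber of
$\pi$ through $x$ is one orbit, the lifts to $W_n$ of $\pi(x)$ form the
set $\Phi^{n+1}/H$. The complex
$$\cdots\to\Q[\Phi^2]\to\Q[\Phi]\to\Q\to0$$
is exact, since inserting a fixed element of $\Phi$ in the first
position is a contracting homotopy. Its complex of $H$-coinvariants is
then exact as well. So Lemma \ref{descent} applies to both rows.

It follows that there is a unique map of complexes $\hat\pi$ with
\begin{equation}\label{formula}
\hat\pi\,q_*=p_*\,r^*.
\end{equation}
It does not depend on the cover: the map defined by the disjoint union
of two covers satisfies (\ref{formula}) for each of them.

By Proposition \ref{cover} we may take $W$, and hence every $W_n$, to
be a scheme. Now $E_n$ is open in the vector bundle $(P_n\times V)/G$
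over $W_n$. Since $\dim W_n\le\dim Y=\dim X-g$, the complement has
dimension at most $\dim Y+\dim(V-U)<i+l$. Thus (H) applies to every
vertical arrow.

For (a), apply the right exact functor $H_0$ to the diagram. It
exhibits $A_i(Y)$ and $A_{i+l}(X_G)$ as the cokernels of
$A_i(W_1)\to A_i(W_0)$ and $A_{i+l}(E_1)\to A_{i+l}(E_0)$. By (H),
$r^*$ identifies these two maps.

For (b), the $W_n$ are finite over $Y$ and hence separated. By (H),
every vertical arrow is a quasi-isomorphism. So $r^*$ is a
quasi-isomorphism between the total complexes of the first quadrant
double complexes $Z_i(W_\bullet,\cdot)$ and $Z_{i+l}(E_\bullet,\cdot)$.
Because the rows are exact, $q_*$ and $p_*$ are quasi-isomorphisms from
these total complexes to $Z_i(Y,\cdot)$ and $Z_{i+l}(X_G,\cdot)$. By
(\ref{formula}), $\hat\pi$ is a quasi-isomorphism. \done

{\bf Remark.} By (\ref{formula}), $\hat\pi$ sends a subvariety
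$F\subset Y$ to a positive multiple of $[\pi^{-1}(F)_{\rm red}]_G$. The
degree formula \cite[Proposition 9]{EG} evaluates this multiple, but
the proof above does not need its value.

\paragraph{Proof of Theorem \ref{operational}}
The deduction is formal, and follows the pattern of
\cite[Proposition 6.1]{Vi} and \cite{EG}. Here we use the general
formalism of \cite[Section 2]{EG}. An element of $A^*_G(X)$ is a family
of operators on the groups $A_*^G(Z)$, for all equivariant maps
$Z\to X$, commuting with proper pushforward, flat pullback and refined
Gysin maps. For $c\in A^*(Y)$, the class $\pi^*c$ acts through the maps
$Z_G\to Y$.

For a map $T\to Y$, put $X_T=X\times_YT$. Theorem \ref{main} gives an
isomorphism $\hat\pi_T:A_*(T)\to A_{*+g}^G(X_T)$. It is independent of
$U$, because different choices are identified by flat pullbacks, and
these respect (\ref{formula}). We may compute all the $\hat\pi_T$ from
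the base changes of a single cover. Let $\theta$ be a proper
pushforward, flat pullback or refined Gysin map in the variable $T$, or
the action of a class in $A^*(Y)$. Then $\theta$ commutes with $q_*$,
$p_*$ and $r^*$. Since $q_*$ is surjective, (\ref{formula}) shows that
$\theta$ commutes with $\hat\pi$. Consequently
$$\rho(d)_T=\hat\pi_T^{-1}\circ d\circ\hat\pi_T$$
defines a homomorphism $\rho:A^*_G(X)\to A^*(Y)$, and
$\rho\,\pi^*={\rm id}$.

It remains to see that $\rho$ is injective. Suppose that $d$ acts as
zero on every $A_*^G(X_T)$, and let $z\in A^G_*(Z)$. To prove that
$d\cap z=0$ we may pull back to $Z\times U$, with $V-U$ of large
codimension. So we may assume that $Z$ is a principal bundle over a
space $T$. Locally on $T$, the natural map $s:Z\to X_T$ is a base
change of $j$. Hence it is a cover with $q={\rm id}$, and
$\hat\pi_T=s_*r^*$. Both $\hat\pi_T$ and $r^*$ are isomorphisms, by
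Theorem \ref{main} for $X_T\to T$ and $Z\to T$. So $s_*$ is injective.
Since $s_*(d\cap z)=d\cap s_*z=0$, we get $d\cap z=0$.

Now let $X$ be smooth, and take the cover of Proposition \ref{cover}.
The inverse image in $X_G$ of a component of $Y$ is the image of a
component of $P_G$, so it is irreducible. These inverse images are
therefore the components of the smooth space $X_G$, and are disjoint.
We may thus assume that $Y$ is irreducible. Then (\ref{formula}) gives
$\hat\pi[Y]=\lambda[X]_G$ with $\lambda>0$, and so
$$\hat\pi(c\cap[Y])=\lambda\,\pi^*c\cap[X]_G .$$
On a smooth separated space $\cap[X]_G$ is bijective; this is
Poincar\'e duality (\cite[Section 17.4]{Fu}, stated equivariantly in
\cite[Proposition 4]{EG}). As $\hat\pi$ and $\pi^*$ are bijective, so
is $\cap[Y]$. \done

\section{Some technical facts}\label{technical}

\begin{lemma}\label{facts}
Let $\pi:X\to Y$ be a quotient.

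(a) The map $\pi$ is universally open.

(b) If the action is locally proper, then $j$ is finite.

(c) If $j$ is finite, then geometric points have finite stabilizers and
the fibers of $\pi$ have pure dimension $g$.
\end{lemma}

Proof. (a) If $O\subset X$ is open, so is $\pi^{-1}(\pi(O))=G\cdot O$.
Hence $\pi(O)$ is open. The same argument applies after base change.

(b) Invariant open sets are unions of fibers of $\pi$, and the question
is local on $Y$, so we may assume that the action is proper. Since
$X\times_YX\to X\times X$ is a monomorphism, $j$ is proper. Its
geometric fibers are empty or translates of stabilizers, so they are
affine as well as proper. Thus $j$ is proper and quasi-finite, hence
finite.

(c) For $x\in X(\Omega)$, the orbit map from $G_\Omega$ onto the fiber
of $\pi$ through $x$ is a base change of $j$. It is therefore finite
and surjective. \done

{\bf Remark.} In \cite{EG} a quotient is described as submersive, and
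the notion is taken to be stable under base change. We have made this
stability part of the definition, and it cannot be dropped. Let $G$ be
trivial, let $Y$ be a projective nodal cubic over an algebraically
closed field, and let $X\simeq{\bf A}^1$ be its normalization with one
point over the node removed. Then $X\to Y$ is a homeomorphism and is
bijective on geometric points, but $A_0(X)=0$ and $A_0(Y)\ne0$.

\end{document}
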